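\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[defin]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wO}{\widetilde{\Omega}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textsc{Special Representations of Rational Surface Singularities}}
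\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we extend the classification of special representations from finite subgroups of $GL(2,\C)$ to local fundamental groups of rational surface singularities. For weighted homogeneous singularities the classification is complete: the representations attached to an exceptional curve form an affine space, and its dimension and their eigenvalues on meridians are given by closed formulae in the dual graph. For quotient singularities this is one character formula, which replaces the case by case classification of Iyama and Wemyss. On an arbitrary rational singularity, a special Cohen-Macaulay (=CM) module comes from a representation whenever wedge products of holomorphic 1-forms vanish along its curve to order equal to its rank. The converse holds under an arithmetic condition on the graph. In particular some specials come from no representation, and the dual graph does not determine which.
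\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The McKay correspondence \cite{McK} attaches a representation of a finite group $G\leq SL(2,\C)$ to each exceptional curve in the minimal resolution of $\C^2/G$. Wunram \cite{Wun88} extended it to $GL(2,\C)$ by singling out the special representations. His construction in fact attaches an indecomposable special CM module $M_i$ to each exceptional curve $E_i$ of any rational surface singularity. Such a singularity still has a group, its local fundamental group $G$, which is usually infinite, and representations of $G$ still give CM modules. So the general form of the classification problem is to say which representations, if any, give $M_i$.

For finite groups the answer is due to Iyama and Wemyss \cite{IW10}, with the cyclic case in \cite{Wun87} and binary dihedral groups also in \cite{NdC}. They locate the specials in the Auslander-Reiten (=AR) quiver by a separate count for each family in Brieskorn's list. Later they used weighted projective lines to describe the specials of weighted homogeneous singularities with reduced fundamental cycle \cite{IW19}; these all have rank one. On any rational singularity, every CM module of rank one comes from a character \cite{NR}. The difficulty therefore lies in higher rank, where we know of no earlier classification for infinite groups.

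We first solve the problem for all weighted homogeneous rational singularities. The rank $r_i$ of $M_i$ turns out to be the size of a set of integers $S_i$ defined by one inequality. The representations giving $M_i$ form a non-empty affine space, and $S_i$ determines its dimension and the eigenvalues of all meridians (Theorem~\ref{graded}). When $G$ is finite this is a closed formula for the character of every special representation, proved without a list of groups (Corollary~\ref{character}).

It is natural to expect that on every rational singularity each special comes from a representation. This is false, and what decides the matter is an invariant of differential forms on the resolution:
\[
\kappa_i:=\min\{\operatorname{ord}_{E_i}(\alpha\wedge\beta)\ |\ \alpha,\beta\text{ holomorphic 1-forms}\}.
\]
We show that $1\leq\kappa_i\leq r_i$. If $\kappa_i=r_i$ then $M_i$ comes from a representation, with eigenvalues given by the same formula as before (Theorem~\ref{existence}). If $\kappa_i<r_i$ then any representation giving $M_i$ has the eigenvalue $1$ on the meridian of every node (Theorem~\ref{eigenvalue}). This excludes all representations when, for instance, some prime divides the determinant of the dual graph but none of the determinants obtained by deleting one vertex (Theorem~\ref{obstruction}). For such graphs $M_i$ comes from a representation if and only if $\kappa_i=r_i$. Some condition of this kind is needed (Example~\ref{twonodes}), and for the remaining graphs we do not decide every case with $\kappa_i<r_i$.

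The paper is arranged as follows. Section 2 recalls the specials and their relation to flat connections. Section 3 contains the combinatorics and Section 4 the geometry of 1-forms. We treat weighted homogeneous singularities in Section 5 and general ones in Sections 6 and 7. The results are collected in Section 8.

Several of our tools are borrowed. The counting uses Laufer's computation sequences \cite{Lau}, and our line bundles on the weighted projective line are those used in \cite{IW19}. The existence of connections in the homogeneous case follows the Weil--Atiyah argument \cite{Ati}; for connections on modules over other homogeneous singularities see \cite{GI10}. The use of logarithmic forms and vector fields to detect homogeneity goes back to Wahl \cite{Wah}. For subgroups of $SU(2)$ a uniform character formula of a different kind is given in \cite{Ros}.

\medskip\noindent{\bf Conventions }
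$X$ is the germ of a complex rational surface singularity with analytic local ring $(R,\m)$, and $Y$ is its minimal resolution. The exceptional curve is $E=\sum E_j$, and $U=Y\setminus E$. We shrink $Y$ around $E$ whenever necessary. Cohomology is taken on $Y$ unless stated otherwise, and $\omega=\omega_Y$.

We put $b_j=-E_j^2$, let $n_j$ be the number of neighbours of $E_j$, and call $E_j$ a \emph{node} if $n_j\geq3$. The coefficients of a cycle $C$ are written $C_j$. The fundamental cycle is $Z=\sum r_jE_j$, and $E_j^*$ is the rational cycle with $E_j^*\cdot E_k=-\delta_{jk}$. Finally $G=\pi_1(U)$, the element $h_j\in G$ is a positive meridian of $E_j$, and $\ex(z)=\exp(2\pi\sqrt{-1}z)$.

\section{Special Cohen-Macaulay modules and flat connections}

We use the following facts from \cite{Art,Lip}. They also apply near any connected union of exceptional curves. The curve $E$ is a tree of projective lines, $\m\cO=\cO(-Z)$, and $\chi(\cO_C)\geq1$ for every cycle $C>0$. Line bundles on $Y$, or on a cycle, are determined by their degrees, and nef ones are globally generated. Since $H^2$ vanishes on coherent sheaves, tensoring with a globally generated sheaf preserves the vanishing of $H^1$.

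We also use the \emph{maximum principle}: a rational cycle supported on a connected union of curves, and anti-nef on it, is zero or has all coefficients positive there.

A \emph{computation sequence} starts at $E$ and passes from $C'$ to $C'+E_j$, where $C'\cdot E_j>0$. We then say that $E_j$ is \emph{raised} at $C'$. By \cite{Lau} always $C'\cdot E_j=1$, and every such sequence can be continued until it stops at $Z$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If $P\geq0$ is a cycle with $H^0(\cO_P(-E))=0$, then $P+E$ occurs in a computation sequence.
\item[(b)] Let $\cF$ be a vector bundle with no summand of negative degree on any $E_j$. Then $H^1(\cF(-E))=0$, the bundle $\cF$ is globally generated, and all its sections over $E_j$ extend to $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $C'<C:=P+E$ occur in a computation sequence. The subsheaf $\cO_{C-C'}(-C')$ of $\cO_P(-E)$ has no sections, so is not nef. Hence some $E_j\leq C-C'$ can be raised at $C'$.

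(b) Using a computation sequence and the nefness of $-Z$, each $\cO(-E)/\cO(-kZ)$ is filtered by line bundles of degree at least $-1$ on the curves $E_j$. So $H^1(\cF(-E))=0$ by formal functions. Over the tree $E$, sections extend one curve at a time.
\end{proof}

Fix $E_i$, let $D$ be a disc transversal to $E_i$ at a general point, and put $\cL=\cO(D)$.

\begin{thm}[{\cite{Wun88}, \cite[\S3.5]{VdB}}]\label{wunram}
The $R$-module $H^1(\cL^{-1})$ is minimally generated by $r_i-1$ elements. Any such generators define an extension
\[
0\to\cO^{r_i-1}\to\cM_i\to\cL\to0
\]
whose middle term does not depend on the choice. It is globally generated and $H^1(\cM_i^\vee)=0$. The modules $M_i=H^0(\cM_i)=H^0(U,\cM_i)$ are precisely the non-free indecomposable special CM modules.
\end{thm}

In particular $\cM_i$ is trivial near each $E_j\neq E_i$. By duality $H^1_E(\omega\otimes\cM_i)=0$, so
\begin{equation}\label{extend}
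H^0(U,\omega\otimes\cM_i)=H^0(\omega\otimes\cM_i).
\end{equation}

For a finite dimensional representation $\rho$ of $G$, let $M_\rho$ be the module of equivariant holomorphic maps from the universal cover of $U$ to $\rho$. It is CM, and to give $\rho$ with $M_\rho\simeq M_i$ is to give a flat holomorphic connection on $\cM_i|_U$ \cite{GI08}. Where the connection is logarithmic along $E_j$, the eigenvalues of $\rho(h_j)$ are the $\ex(a)$ with $a$ an eigenvalue of the residue.

\begin{defin}
We call $\rho$ a \emph{special representation attached to $E_i$} if $M_\rho\simeq M_i$.
\end{defin}

A multiple of $D+E_i^*$ is principal, so $\cL$ has a flat logarithmic connection $\nabla_\cL$ with residues $(E_i^*)_j$. Since $H_1(U,\Z)$ is finite and units of $R$ have roots, a character of $G$ is determined by its line bundle. Hence any special representation attached to $E_i$ satisfies
\begin{equation}\label{det}
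\det\rho(h_j)=\ex((E_i^*)_j).
\end{equation}
If $r_i=1$ there is exactly one, and \eqref{det} describes it.

\section{Combinatorics on dual graphs}

Fix a node $E_v$. Put $e=1/(E_v^*)_v$ and $\Lambda=eE_v^*$, so that $\Lambda_v=1$ and $(E_i^*)_v=\Lambda_i/e$. A \emph{branch} is a connected component $B$ of $E-E_v$. It meets $E_v$ in a point $x_B$, and $q_B$ denotes the coefficient of $\Lambda$ at the curve of $B$ through $x_B$. Then $e=b_v-\sum q_B$. If $B$ is a chain, $1/q_B$ is its Hirzebruch-Jung continued fraction.

\begin{defin}\label{data}
For $E_i$ in a branch $B$ put
\[
S_i:=\{w\in\Z\ |\ 0\leq w<r_v,\ \lceil wq_B\rceil-wq_B<\Lambda_i\},
\]
and put $S_v:=\{0,\hdots,r_v-1\}$. Let $\mu_i:=\frac1{r_i}\big(\Lambda_i/e+\sum_{w\in S_i}w\big)$. The \emph{exponents} of $E_i$ are the rational cycles
\[
\Theta_0:=E_i^*+(\mu_i-\Lambda_i/e)\Lambda,\qquad \Theta_w:=(\mu_i-w)\Lambda\quad(0\neq w\in S_i).
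\]
\end{defin}

Call a cycle $P>0$ a \emph{star} at $E_v$ if its support is connected, contains $E_v$ and no other node, and $H^0(\cO_P(-E))=0$. For example if $E_v$ is the only node and $Z\neq E$, then $Z-E$ is a star, since $E\cdot E_j=n_j-b_j\leq0$ for $j\neq v$.

For the rest of this section fix a star $P$ and a computation sequence ending at $C=P+E$. Given a branch $B$, put $q=q_B$ and $E_0=E_v$. Let $E_1,\hdots,E_l$ ($l\geq0$) be the curves of $B$ in the support of $P$, in order, and let $E_{l+1}$ be the next curve of $B$. If there is none, all cycles are given coefficient $0$ at $l+1$.

A sequence $m=(m_0,\hdots,m_{l+1})$ is \emph{harmonic} if $m_{s-1}+m_{s+1}=b_sm_s$ for $1\leq s\leq l$. The coefficients of $\Lambda$ are harmonic, so for harmonic $m$ the number
\[
W(m):=\Lambda_sm_{s+1}-\Lambda_{s+1}m_s=m_1-qm_0
\]
is independent of $s$.

\begin{lemma}\label{back}
Let $m$ be a harmonic sequence of integers. Suppose a member $C'$ of the computation sequence has $C'_s\leq m_s$ and $C'_{s+1}>m_{s+1}$. Then $m_u<C_u$ for all $u>s$. Similarly, if $s\leq l$, $C'_s\leq m_s$ and $C'_{s-1}>m_{s-1}$, then $m_u<C_u$ for all $u<s$.
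\end{lemma}
\begin{proof}
Certainly $m_{s+1}<C_{s+1}$, so assume $s<l$. If $m_{s+1}\leq0$, then all later terms are negative, because $m_s\geq1$ and every $b_u\geq2$. Otherwise $E_{s+1}$ was raised at some $C''\leq C'$ with $C''_{s+1}=m_{s+1}$. There
\[
C''_{s+2}=b_{s+1}m_{s+1}+1-C''_s>m_{s+2},
\]
and we conclude by induction. The other direction is the same.
\end{proof}

\begin{prop}\label{chain}
\begin{itemize}
\item[(a)] If $E_s$ $(0\leq s\leq l)$ is raised at $C'$, then $C'_{s+1}=\lceil C'_s\Lambda_{s+1}/\Lambda_s\rceil$.
\item[(b)] We have $1=\Lambda_0>\Lambda_1>\cdots>\Lambda_{l+1}$. The fundamental cycle of $B$ has coefficient $1$ at each of $E_1,\hdots,E_{l+1}$ which exists.
\item[(c)] If $E_i=E_t$ with $0\leq t\leq l$ and $C_t=r_i$, then $S_i$ has $r_i$ elements, all at most $P_v$.
\item[(d)] Let $m$ be a sequence of integers with $0<m_0\leq P_v$. If $m$ is harmonic and $m_1<qm_0$, then $m_s<C_s$ for all $s$. In the situation of (c) with $t\geq1$, the same holds if $m_{s-1}+m_{s+1}=b_sm_s-\delta_{st}$ for $1\leq s\leq l$ and $m_1<qm_0+\Lambda_t$.
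\end{itemize}
\end{prop}
\begin{proof}
(a) Starting from $C'$, raise curves of $B$ beyond $E_s$ until we reach a cycle $C''$ which is anti-nef on them. As $1=C'\cdot E_s\leq C''\cdot E_s\leq1$, we have $C''_{s+1}=C'_{s+1}$. By the maximum principle this is at least $C'_s\Lambda_{s+1}/\Lambda_s$.

Now let $m$ be harmonic with $m_s=C'_s$ and $m_{s+1}=\lceil C'_s\Lambda_{s+1}/\Lambda_s\rceil$. Since $W(m)\geq0$ we have $m_{l+1}\geq m_s\Lambda_{l+1}/\Lambda_s$, and so $m_{l+1}\geq C_{l+1}$. By Lemma~\ref{back} we cannot have $C'_{s+1}>m_{s+1}$.

(b) Suppose $E_{l+1}$ exists, and let $B'$ be the part of $B$ beyond $E_l$. Apply the above when $E_l$ is first raised. The cycle $C''$ has coefficient $1$ at $E_l$ and $E_{l+1}$, so $\Lambda_{l+1}\leq\Lambda_l$. In case of equality, the maximum principle gives $C''=\Lambda/\Lambda_l$ on $B'$, and then $C''|_{B'}$ has self-intersection $-1$. This contradicts $\chi\geq1$, since $\omega$ is nef.

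Thus $\Lambda_{l+1}<\Lambda_l$, whether or not $E_{l+1}$ exists. The other inequalities follow from $b_s\geq2$. The last assertion holds because $E_1+\cdots+E_l+C''|_{B'}$ is anti-nef on $B$.

(c) This is clear for $t=0$, so let $t\geq1$. Via $w=m_0$, the elements of $S_i$ correspond to the harmonic integer sequences with $0\leq W(m)<\Lambda_t$ and $0\leq m_0<r_v$. The first condition says that $m_{t+1}=\lceil m_t\Lambda_{t+1}/\Lambda_t\rceil$. So $m$ is determined by $m_t$, and $m_t\geq m_0\Lambda_t\geq0$. If $Z_s>m_s$ with $s<t$, then
\[
Z_{s+1}\geq(m_s+1)\Lambda_{s+1}/\Lambda_s=m_{s+1}+(\Lambda_{s+1}-W(m))/\Lambda_s>m_{s+1}.
\]
Hence $m_t<r_i$.

Conversely let $0\leq W(m)<\Lambda_t$ and $0<m_t<r_i$. Then $m_{t+1}\leq m_t$, so $m_0\geq m_t>0$. The curve $E_t$ is raised at some $C'$ with $C'_t=m_t$. By (a) we have $C'_{t+1}=m_{t+1}$, and therefore $C'_{t-1}=m_{t-1}+1$. Lemma~\ref{back} gives
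\begin{equation}\label{inner}
m_s<C_s\quad(0\leq s\leq t).
\end{equation}
In particular $m_0\leq P_v<r_v$. Together with $m=0$ this gives $r_i$ sequences.

(d) The curve $E_0$ is raised at some $C'$ with $C'_0=m_0$. In the first case $C'_1>m_1$ by (a), so Lemma~\ref{back} applies.

In the second case let $m'$ be the harmonic sequence which agrees with $m$ up to index $t$. Then $m\leq m'$, so we are done if $W(m')<0$. Otherwise $m'$ is one of the sequences in (c). Then \eqref{inner} deals with $s\leq t$. The cycle $C'$ used there has $C'_t=m_t$ and $C'_{t+1}=m_{t+1}+1$, so Lemma~\ref{back} deals with $s>t$.
\end{proof}

Let $\pi:Y\to Y'$ contract the branches. By (b), $E_v$ remains smooth on $Y'$. Filtering $\pi_*\cO$ and $\pi_*\cL$ by order of vanishing along $E_v$ therefore gives line bundles $\gr^k\cO\subset\gr^k\cL$ on $E_v$ for $k\geq0$. Their local sections are the \emph{leading terms} of sections of order $k$. Put
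\[
\Delta:=-E_v|_{E_v}-\textstyle\sum_B q_Bx_B,
\]
a $\mathbb{Q}$-divisor of degree $e$. By the maximum principle, a function near $B$ of order $k$ along $E_v$ has order at least $kq_B$ along $E_1$. If $E_i\subset B$ and the function vanishes on $D$, the bound is $kq_B+\Lambda_i$. In particular $\gr^k\cO\subset\cO(\lfloor k\Delta\rfloor)$.

\begin{lemma}\label{pieces}
We have $\deg\gr^k\cO\geq-1$ for all $k\geq0$. For $0<k\leq P_v$ we have $\gr^k\cO=\cO(\lfloor k\Delta\rfloor)$, of degree $-1$.
\end{lemma}
\begin{proof}
There is a cycle $H\geq0$ which is anti-nef on the branches and has $H_v=k$ and $H\cdot E_v\leq1$. For $0<k<r_v$ take a suitable member of a computation sequence, for $k=0$ take $0$, and in general add a multiple of $Z$. Then $\gr^k\cO\supset\cO(-H)|_{E_v}$, which gives the first claim. For $0<k\leq P_v$, Proposition~\ref{chain}(a) with $s=0$ gives $\sum_B\lceil kq_B\rceil=kb_v+1$, which gives the second.
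\end{proof}

\section{Geometry of holomorphic 1-forms}

Put $\Omega=\Omega^1_Y(\log E)$, so that $\Omega^\vee$ is the bundle of logarithmic vector fields. The residue sequence is
\[
0\to\cO_{E_j}(n_j-2)\to\Omega|_{E_j}\to\cO_{E_j}\to0,
\]
and it splits if $n_j\geq1$. A section of $\Omega|_{E_j}$ has a constant residue $c_j$ along $E_j$, and a residue $c_k$ along each neighbour $E_k$ at the point $E_j\cap E_k$. The residue theorem says
\begin{equation}\label{residue}
b_jc_j=\textstyle\sum_kc_k.
\end{equation}
By negative definiteness it follows that $H^0(\Omega|_E)=0$. So the holomorphic 1-forms on $Y$ are the sections of $\Omega(-E)$.

Let $\wO\subset\Omega(-E)$ be the subsheaf they generate, and $Q$ the quotient. Since $H^1(\wO)=0$ we have $H^0(Q)=0$. Thus $Q$ has no subsheaf of finite length and $\wO$ is locally free. As $\det\Omega(-E)=\omega(-E)$, the determinant of the inclusion vanishes on the cycle $\sum(\kappa_j-1)E_j$.

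\begin{thm}\label{forms}
\begin{itemize}
\item[(a)] Each connected component $P$ of $\sum(\kappa_j-1)E_j$ is a star at a node $E_v$ with $n_v=b_v+1$. There is a nowhere vanishing $\xi\in H^0(\Omega^\vee|_P)$ such that, near $P$, the sheaf $\wO$ is the kernel of the contraction $\iota_\xi:\Omega(-E)\to\cO_P(-E)$.
\item[(b)] If a star $P$ carries a nowhere vanishing section of $\Omega^\vee|_P$, then $\kappa_j\geq P_j+1$ for all $j$.
\item[(c)] We have $1\leq\kappa_j\leq r_j$. If $X$ is weighted homogeneous then $\kappa_j=r_j$.
\end{itemize}
\end{thm}
\begin{proof}
(a) The two factors of $\Omega(-E)|_{E_j}$ have degrees $b_j-2$ and $b_j-n_j$. If $P$ contained no node, $\Omega(-E)$ would be globally generated near $P$ by Lemma~\ref{basic}(b), contradicting $H^0(Q)=0$. So $P$ contains a node $E_v$.

The de Rham complex $0\to\cO(-E)\to\Omega(-E)\to\omega\to0$ is exact along $E$, and $H^1(\cO(-E))=0$. Hence every holomorphic 2-form is exact. By Lemma~\ref{basic}(b), $d$ maps $H^0(\Omega(-E))$ onto $H^0(\omega|_{E_j})$, which has dimension $b_j-1$. This map factors through $H^0(\Omega(-E)|_{E_j})$. So for $E_j\leq P$, the image $I_j$ of $\wO$ in $\Omega(-E)|_{E_j}$ is a line bundle of degree at least $b_j-2$.

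If $n_j\geq3$, then $I_j$ must be the subbundle of forms with $c_j=0$. If $n_j=2$, then $I_j(E)$ is a constant line in the trivial bundle $\Omega|_{E_j}$. These lines agree where two curves meet. Now follow a chain $E_v=E_0,E_1,\hdots$ in $P$. By \eqref{residue} the residues of the line are proportional to the harmonic sequence starting $0,1$, which is strictly increasing. So the chain cannot reach a second node.

If the chain reaches a curve $E_s$ with $n_s=1$, then $I_s$ does not lie in the summand of degree $b_s-1$, since that summand has $c_{s-1}=b_sc_s$. Thus in every case $I_j$ is a subbundle of degree $b_j-2$.

It follows that near $P$ the sheaf $Q$ is a line bundle on $P$ of degrees $b_j-n_j$, so it is $\cO_P(-E)$. The quotient map defines $\xi$, and $P$ is a star because $H^0(Q)=0$. By Lemma~\ref{basic}(a), some curve of $P$ is raised at $E$. It has $n_j=b_j+1$, so it is $E_v$.

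(b) Contraction with the section maps $\Omega(-E)$ onto $\cO_P(-E)$, which has no global sections. So it kills $\wO$.

(c) By (a) and Lemma~\ref{basic}(a) we have $P+E\leq Z$. If $X$ is weighted homogeneous, its Euler field $\xi$ is a section of $\Omega^\vee$ which is non-zero along each $E_j$. For holomorphic $\alpha,\beta$ we have $\iota_\xi\alpha,\iota_\xi\beta\in\m$, so $\iota_\xi(\alpha\wedge\beta)$ lies in $\Omega(-E-Z)$. Hence $\alpha\wedge\beta$ lies in $\omega(-Z)$.
\end{proof}

Since $n_v\geq3$, we can and will scale the field in (a) so that $\xi|_{E_v}=x\partial_x$, where $x$ is a local equation of $E_v$.

\begin{cor}\label{ranktwo}
Suppose $Z\leq2E$. Then $\kappa_i=2$ if and only if there is a chain $E_0,\hdots,E_t=E_i$ $(t\geq0)$ with $n_0=b_0+1$ and $n_s=b_s=2$ for $1\leq s\leq t$.
\end{cor}
\begin{proof}
A star is now reduced, and its curves are raised in order outwards from the node. This forces $n_s=b_s=2$. Conversely such a chain is a star, and $x\partial_x$ extends along it because $\Omega^\vee|_{E_s}$ is trivial for $s\geq1$.
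\end{proof}

\section{The weighted homogeneous case}

In this section $X$ is weighted homogeneous. Cyclic quotients have all $r_i=1$, so we assume there is a node $E_v$. By \cite{Pin} it is the only node, the graded pieces of the ring are $R_k=H^0(E_v,\cO(\lfloor k\Delta\rfloor))$, and $Y'$ is the relative spectrum of $\bigoplus_{k\geq0}\cO(\lfloor k\Delta\rfloor)$. The least $k>0$ with $R_k\neq0$ is $r_v$.

Let $\X$ be the weighted projective line $E_v$, where $x_B$ has as weight the denominator $p_B$ of $q_B$. Put $L=\cO_\X(\Delta)$. A bundle $F$ on $\X$ is the same as a $\C^*$-equivariant bundle on the punctured cone, and has graded module $\bigoplus_kH^0(F\otimes L^k)$. Put $N=\cO_\X(\Lambda_ix_B)$ if $E_i\subset B$, and let $N$ be the line bundle of an ordinary point if $i=v$. We abbreviate $S_i,\mu_i,r_i$ to $S,\mu,r$.

\begin{prop}\label{bundle}
The set $S$ has $r$ elements, and $M_i$ is given by an extension
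\[
0\to\bigoplus_{0\neq w\in S}L^w\to F\to N\to0
\]
all of whose components $\eta_w\in\Ext^1_\X(N,L^w)\simeq\C$ are non-zero. Moreover $M_i$ has no endomorphisms of negative degree, $\End F=\C$, and $\Hom(F,L^k)=0$ for $0\leq k<r_v$.
\end{prop}
\begin{proof}
First, $\cL$ is the bundle of an invariant effective divisor not containing $E_v$, and it gives $N$ on $\X$. For $i=v$ take the closure of a general orbit. Otherwise let $E_i=E_t$ on the branch $E_1,\hdots,E_l$, and let $E_{l+1}$ be the closure of the exceptional orbit at its end. Take $\sum_{s>t}m_sE_s$ with $m$ harmonic, $m_t=0$ and $m_{t+1}=1$. Since $W(m)=\Lambda_i$ and $\Lambda_l=1/p_B$, we have $m_{l+1}=p_B\Lambda_i$ as required.

By Theorem~\ref{wunram} for the branch, $R^1\pi_*\cL^{-1}=0$. Also $\pi_*\cL^{-1}$ is the dual of $\pi_*\cL$, so is reflexive. Hence
\[
H^1(\cL^{-1})=\textstyle\bigoplus_{k\geq0}H^1(\X,N^{-1}\otimes L^k).
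\]
Let $0\leq k<r_v$. By Lemma~\ref{pieces} with $P=Z-E$, the round-down of $N^{-1}\otimes L^k$ has degree $-2$ if $0\neq k\in S$, and $-1$ otherwise. Since $\m$ starts in degree $r_v$, the resulting classes $\eta_w$ are part of a minimal generating set. So $|S|\leq r$. Equality is clear if $r=1$, and otherwise is Proposition~\ref{chain}(c). Theorem~\ref{wunram} now gives the extension.

Let $s_w\in M_i$ be the section of degree $-w$ given by $L^w\subset F$. An endomorphism $\varphi$ of degree $d\leq0$ acts on $\cM_i$. As $H^0(\cL)$ lives in degrees $\geq0$, it preserves $\bigoplus\cO s_w$, and so acts on $\cL$ by some $c\in R_d$. For degree reasons $\varphi(s_w)=c_ws_{w-d}$ with $c_w\in\C$, where $c_w=0$ unless $w-d\in S$. Compatibility with the extension gives $c_w\eta_w=c\eta_{w-d}$, so every $c_w$ equals $c$. Thus $\varphi-c$ comes from maps $N\to L^{w+d}$, and these vanish by the degrees above.

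Finally, a map $F\to L^k$ with $0\leq k<r_v$ vanishes on $L^w$ for $w\neq k$. It vanishes on a summand $L^k$ because $\eta_k\neq0$. So it factors through $N$, and is zero.
\end{proof}

Near a branch $B$ choose a multivalued function $\tau$ with divisor $\Lambda$, that is, a root of a function whose divisor is a multiple of $\Lambda$. On $\cL\oplus\bigoplus_{0\neq w\in S}\cO\ve_w$ consider the flat logarithmic connection
\begin{equation}\label{model}
\big(\nabla_\cL+(\mu-\Lambda_i/e)\,d\log\tau\big)\ \oplus\bigoplus_{0\neq w\in S}\big(d+(\mu-w)\,d\log\tau\big).
\end{equation}
Its residues are the coefficients of the $\Theta_w$. This definition makes sense for any $X$. In the present case we take $\tau$ homogeneous and $\ve_w$ of degree $-w$.

\begin{thm}\label{graded}
Up to isomorphism, the special representations attached to $E_i$ are in bijection with the points of an affine space of dimension
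\[
d_i=1-r_i^2+\sum_{j:\,n_j=1}\#\{w<w'\text{ in }S_i\ |\ (\Theta_w-\Theta_{w'})_j\notin\Z\}.
\]
In each of them every $h_j$ is diagonalizable, with eigenvalues $\ex((\Theta_w)_j)$ for $w\in S_i$.
\end{thm}
\begin{proof}
Let $\xi$ be the Euler field, which acts on homogeneous sections by their degree. Since $\End F=\C$, an invariant connection on $\cM_i|_U$ has $\nabla_\xi=\xi+c$ with $c\in\C$. Its curvature is killed by $\iota_\xi$, so it is flat.

For given $c$ such connections exist locally on $\X$, and they form a torsor under $\omega_\X\otimes\mathcal{E}nd\,F$. By Serre duality the trace maps $H^1(\omega_\X\otimes\mathcal{E}nd\,F)$ isomorphically to $H^1(\omega_\X)=\C$. So the obstruction is that of the pair $(\det F,rc)$. For line bundles the obstruction is additive, is the degree when the constant is $0$, and vanishes for $(L,1)$. It therefore equals $\deg F-rce$, which is zero exactly when $c=\mu$.

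So the invariant connections form an affine space of dimension $h^1(\mathcal{E}nd\,F)=1-\chi(\mathcal{E}nd\,F)$. A horizontal isomorphism between two of them commutes with $\xi+\mu$, so it is a scalar. Hence they give pairwise non-isomorphic representations.

An arbitrary flat connection has $\nabla_\xi=\xi+c+\varphi$, where $\varphi\in\End M_i$ has only terms of positive degree. The equation $[\xi,g]=-\varphi g$ has a solution $g=1+(\text{positive degree})$, obtained by integrating along the flow of $\xi$ from the singular point. Conjugating by $g$ makes $\varphi=0$. Flatness then gives $[\xi,\nabla_\zeta]=\nabla_{[\xi,\zeta]}$ for all vector fields $\zeta$, so $\nabla$ is invariant.

Near $x_B$, split the extension defining $F$. Both $\nabla$ and \eqref{model} have $\nabla_\xi=\xi+\mu$, so after subtracting $\mu\,d\log\tau$ they are holomorphic connections on an orbifold disc. Hence
\begin{equation}\label{gamma}
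\text{they are conjugate by a unique $\gamma$ which is the identity at the origin.}
\end{equation}
This gives the eigenvalues.

Finally, for a line bundle $L'$ on $\X$, the sum $\chi(L')+\chi(L'^{-1})$ is $2$ minus the number of $x_B$ whose stabilizer acts non-trivially on $L'$. This stabilizer is generated by the meridian of the last curve of $B$. Summing over pairs of factors of $F$ gives $d_i$.
\end{proof}

\begin{cor}\label{character}
Let $G\leq GL(2,\C)$ be finite, small and not cyclic. Every element of $G$ is conjugate to some $h_j^k$, and the special representation $\rho_i$ attached to $E_i$ has character
\[
\tr\rho_i(h_j^k)=\sum_{w\in S_i}\ex\big(k(\Theta_w)_j\big).
\]
\end{cor}
\begin{proof}
Every element stabilizes a line in $\C^2$. The stabilizer acts faithfully on that line, so it is generated by the class of the corresponding orbit in $U$. This class is $h_v$ or the meridian of the last curve of a branch.
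\end{proof}

\begin{example}
For the group $\mathbb{I}_7$ the branches are $[2]$, $[2,2]$ and $[2,3]$, and $b_v=2$. So $e=7/30$ and $r_v=3$. Labelling each curve by $\Lambda_i$ we get
\[
\begin{array}{c|cccccc}
\Lambda_i&1&1/2&2/3&1/3&3/5&1/5\\ \hline
S_i&\{0,1,2\}&\{0,2\}&\{0,1\}&\{0\}&\{0,1\}&\{0\}\\
14\mu_i&34&29&27&20&25&12
\end{array}
\]
The centre is generated by $h_v$, has order $14$, and $h_v$ acts by $\ex(\mu_i)$. So the specials lie in columns $6,1,13,6,11,12$ of the AR quiver and have ranks $3,2,2,1,2,1$. This agrees with \cite[\S10]{IW10}.
\end{example}

\begin{example}
Let $b_v=n-1$, with $n\geq3$ branches each consisting of one curve. Then $S_v=\{0,1\}$ and $d_v=n-3$. For $n=3$ the special representation attached to $E_v$ is unique, and its eigenvalue ratios $\ex(1/p_B)$ are those of a triangle group. For $n\geq4$ there are infinitely many.
\end{example}

\section{The general case: existence}

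We return to an arbitrary rational singularity. Suppose $\kappa_i=r_i\geq2$. Let $P$ and $\xi$ be given by Theorem~\ref{forms}(a), with $E_i\leq P$. We use Definition~\ref{data} for the node $E_v$ of $P$.

\begin{thm}\label{existence}
If $\kappa_i=r_i\geq2$, then there is a special representation attached to $E_i$ in which every $h_j$ is diagonalizable, with eigenvalues $\ex((\Theta_w)_j)$ for $w\in S_i$.
\end{thm}

We take a connection from a homogeneous model along $E_v$, and glue it to \eqref{model} on the branches. The field $\xi$ is what allows us to recognise the resulting module.

\begin{proof}
Note that $P_i+1=r_i$, so all parts of Proposition~\ref{chain} apply.

(i) \emph{The homogeneous model.} Let $X_0$ be the singularity with graded ring $\bigoplus_kH^0(\cO(\lfloor k\Delta\rfloor))$. Its geometric genus is $\sum_{k\geq0}h^1(\cO(\lfloor k\Delta\rfloor))$ by \cite{Pin}, and this is zero by Lemma~\ref{pieces}. By Proposition~\ref{chain}(b), the continued fraction of $1/q_B$ begins with $b_1,\hdots,b_l$. So $E_i$ also appears in the resolution of $X_0$, with the same $\Lambda_i$.

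The first non-zero positive degree of $X_0$ exceeds $P_v$ and is at most $r_v$. By Proposition~\ref{chain}(c), $X_0$ therefore has the same $S$ and $\mu$. Let $F$ be the bundle of Proposition~\ref{bundle} for $X_0$, and fix an invariant flat connection on it.

(ii) \emph{The flat bundle.} Let $K$ be $E_v$ with small open discs around the $x_B$ removed. Since $K$ has a Stein neighbourhood, there are coordinates $(x,y)$ near it with $E_v=\{x=0\}$. If $\xi(y)\equiv x^kg(y)$ modulo $x^{k+1}$ with $0<k<P_v$, replace $y$ by $y-x^kg(y)/k$. In this way we arrange that $\xi$ is a unit multiple of $x\partial_x$ on $P_vE_v$.

The coordinates identify a neighbourhood of $K$ with a neighbourhood in its normal bundle, and hence with one in the resolution of $X_0$. So $F$ gives a bundle $\cV$ near $K$. It has a flat logarithmic connection with residue $\mu$, and meromorphic sections $s_w$ of order $-w$.

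Near a branch $B$ take the connection \eqref{model}. Let $\ve_0$ be the canonical section of $\cL$, and declare $\ve_w$ to have order $-w$ along $E_v$. The sections of order $\geq0$ then form a bundle with residue $\mu$ along $E_v$. Taking leading terms gives an invariant connection on $N\oplus\bigoplus L^w$ near $x_B$. As in \eqref{gamma}, after splitting $F$ locally there is a horizontal isomorphism $\gamma$ from $F$ to this bundle which is the identity at the origin.

After subtracting $\mu\,dx/x$, both connections are holomorphic and flat on the overlap. So $\gamma$ extends horizontally from the annulus in $E_v$ to the overlap. Gluing gives a flat bundle on $U$ with the stated eigenvalues. It remains to show that its module is $M_i$.

(iii) \emph{An extension across $B$.} Factor $\gamma=\gamma^-\gamma^+$, where both factors are the identity at the origin and
\[
\gamma^-\ve_w=\ve_w+\sum_{u<w}\gamma^-_{uw}\ve_u,\qquad \gamma^+\ve_w=\sum_{u\geq w}\gamma^+_{uw}\ve_u .
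\]
Here and below all such indices lie in $S$. Under the gluing, for $w>0$ we have the equality of leading terms
\begin{equation}\label{sw}
s_w=\sum_{u\geq w}\gamma^+_{uw}\,\gamma^-\ve_u.
\end{equation}

For $u<w$ define an integer sequence $m^{uw}$ as in Proposition~\ref{chain}(d). Take $m_0=w-u$ and $m_1$ as large as is allowed there, using the second kind of sequence if $u=0$ and $E_i\subset B$, and the first kind otherwise. Then $m_1\geq0$. As $\gamma^-_{uw}$ vanishes at the origin of the orbifold disc, its pole at $x_B$ has order at most $m_1$.

By Proposition~\ref{chain}(d), the positive part $m_+^{uw}$ is a cycle supported on $E_0,\hdots,E_l$. Put $\cO_u=\cO$ for $u>0$ and $\cO_0=\cL$. The recursion shows that $\cO_u(m_+^{uw})$ is nef on $B$, so it is globally generated near $B$. Hence $\gamma^-_{uw}$ is the leading term of one of its sections.

Let $A_{uw}$ be the coefficientwise maximum of the cycles $\sum_am_+^{u_{a-1}u_a}$, over all chains $u=u_0<\cdots<u_k=w$ in $S$. Each non-zero coefficient of such a cycle is a coefficient of a sum of some of the $m^{u_{a-1}u_a}$. That sum again satisfies the hypothesis of Proposition~\ref{chain}(d). Therefore
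\begin{equation}\label{poles}
0\leq A_{uw}\leq P,\qquad (A_{uw})_v=w-u,\qquad A_{u'u}+A_{uw}\leq A_{u'w}.
\end{equation}

Put $\cW_w=\bigoplus_{u<w}\cO_u(A_{uw})\ve_u$ and $\sigma_0=\ve_0$. We construct inductively, near $B$, sections $\sigma_w\in\ve_w+H^0(\cW_w)$ with leading term $\gamma^-\ve_w$, such that $\bigoplus_{u\leq w}\cO_u\sigma_u$ is stable under $\nabla_\xi$ for every local lift of $\xi$ to $\Omega^\vee$.

Suppose $\cN=\bigoplus_{u<w}\cO_u\sigma_u$ has been constructed. Inverting a unitriangular matrix and using \eqref{poles} gives $\cW_w(-P)\subset\cN\subset\cW_w$. So
\[
T=\nabla_\xi-(\mu-w)\,\xi(\log\tau)
\]
is a well defined operator on $\cW_w/\cN$.

Near $B$ we have $H^1(\cN)=0$. Also sections of $\cN$ extend across $B$, by Proposition~\ref{chain}(b) and Theorem~\ref{wunram}. So $H^0(\cW_w/\cN)=H^0(\cW_w)/H^0(\cN)$, and this embeds in the stalk at a general point of $E_v$. That stalk is filtered by the orders $-w,\hdots,-1$, and $T$ acts on the factor of order $k$ by $k+w$. Hence $\prod_{k=1}^{w-1}(1-T/k)$ projects onto the kernel of $T$, and it preserves terms of order $-w$. Apply it to a section with leading term $\gamma^-\ve_w-\ve_w$, lift to $H^0(\cW_w)$, and add $\ve_w$. The result is the required $\sigma_w$.

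(iv) \emph{The extensions glue.} Put $\cM_B=\bigoplus_w\cO_w\sigma_w$ near $B$, and $\cM_K=\cV+\sum_{w>0}\cO s_w$ near $K$. On the overlap both lie between $\cV$ and $x^{-P_v}\cV$, and $\cM_B$ is stable under $\nabla_{x\partial_x}$. This operator acts on terms of order $k$ by $k+\mu$. So $\cM_B$ contains the leading terms of the $\sigma_w$, and by \eqref{sw} it contains $\cM_K$. The two have the same determinant, so they are equal. We obtain a vector bundle $\cM$ on $Y$ extending our flat bundle.

(v) \emph{Identification of $\cM$.} Filter $\pi_*\cM$ by order along $E_v$. The factor of order $k$ is an iterated extension of the line bundles $\gr^{k+w}\cO_w$ with $k+w\geq0$, so by Lemma~\ref{pieces} it has no $H^1$. Since $-E_v$ is ample on $Y'$, Serre vanishing and descending induction show that every step of the filtration has $H^1=0$.

By Lemma~\ref{pieces}, $\gamma^+_{uw}$ is a section of $\gr^{u-w}\cO$ for $u\geq w>0$. So by \eqref{sw}, each $s_w$ is a global section of the factor of order $-w$. Lift it to $\tilde s_w\in H^0(\cM)$.

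Near $B$, the coefficient of $\sigma_u$ in $\tilde s_w$ vanishes on $E_v$ if $u>w$, and equals $1$ at $x_B$ if $u=w$. These coefficients are constant on $B$. So the $\tilde s_w$ are linearly independent along $B$, and likewise along $K$. The quotient of $\cM$ by them is $\cL$ near each branch and has degree $\delta_{iv}$ on $E_v$. We get
\[
0\to\cO^{r_i-1}\to\cM\to\cL\to0.
\]

Suppose the classes of this extension were linearly dependent modulo $\m H^1(\cL^{-1})$. Then some $\psi:\cM\to\cO$ would send some $\tilde s_w$ to a unit. The order $k$ of $\psi$ on $\cV$ satisfies $0\leq k\leq w\leq P_v$. Its leading term is a non-zero map $F\to L^k$. This map is regular at each $x_B$, by the bounds preceding Lemma~\ref{pieces} applied to the functions $\psi(\sigma_u)$. That contradicts Proposition~\ref{bundle}. So the classes are minimal generators, and $\cM\simeq\cM_i$.
\end{proof}

\section{The general case: obstructions}

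Let $P$ be the component of $\sum(\kappa_j-1)E_j$ containing $E_i$, with $P=0$ if $\kappa_i=1$. Write $\cM=\cM_i$. Wedge product identifies $\Omega^+:=\mathcal{H}om(\wO,\omega)$ with a sheaf of meromorphic 1-forms containing $\Omega$.

\begin{lemma}\label{polar}
We have $H^0(U,\Omega\otimes\cM)=H^0(\Omega^+\otimes\cM)$. Its elements are logarithmic outside the support of $P$, and $H^0(\Omega\otimes\cM)$ has codimension at most $\kappa_i-1$ in it.
\end{lemma}
\begin{proof}
The first claim follows by wedging with holomorphic 1-forms and applying \eqref{extend}. Next $\Omega^+/\Omega=\mathcal{E}xt^1(Q,\omega)$. So $H^0((\Omega^+/\Omega)\otimes\cM)$ is dual to the sum of the $H^1(\cM^\vee(-E)|_{P'})$, over the components $P'$ in Theorem~\ref{forms}(a).

As $\cM^\vee$ is a subbundle of a trivial bundle, $H^0(\cM^\vee(-E)|_{P'})=0$. Since $\chi(\cO_{P'}(-E))=0$, Riemann-Roch gives $h^1=P'_i$. This is $\kappa_i-1$ for $P'=P$ and zero otherwise.
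\end{proof}

\begin{thm}\label{eigenvalue}
Let $\rho$ be a special representation attached to $E_i$. If $E_j$ is a node, or is not in the support of $P$, then $\rho(h_j)$ has the eigenvalue $1$ with algebraic multiplicity at least $r_i-\kappa_i$.
\end{thm}
\begin{proof}
Let $\nabla$ be the connection, and $z$ a general point of $E_j=\{x=0\}$. If $E_j\not\leq P$ put $\zeta=x\partial_x$. Otherwise $E_j$ is the node of $P$, and we let $\zeta$ be a local lift of $\xi$. In that case $\iota_\zeta\omega\subset\wO$, so $\zeta$ pairs regularly with $\Omega^+$.

In both cases $\nabla_\zeta$ preserves $\cM$ by Lemma~\ref{polar}, and it induces an endomorphism $\Psi$ of the fibre at $z$. The integral curve of $\zeta/x$ through $z$ is a disc transversal to $E_j$, on which $\nabla$ has a simple pole with residue $\Psi$. So it suffices to show that $\dim\ker\Psi\geq r_i-\kappa_i$.

By Riemann-Roch, $H^0(\cM^\vee|_E)$ has dimension at least $r_i-1$. It injects into the fibre at $z$, because its elements pair to constants with global sections of $\cM$. So its annihilator in the fibre of $\cM$ has dimension at most one.

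By Lemma~\ref{polar}, the $s\in M_i$ with $\nabla s$ logarithmic span a subspace of that fibre of dimension at least $r_i-\kappa_i+1$. For such $s$ and any $\psi\in H^0(\cM^\vee|_E)$ we have $\psi(\nabla s)\in H^0(\Omega|_E)=0$. Thus $\Psi$ maps this subspace into the annihilator, which proves the bound.
\end{proof}

Let $\Gamma$ be the dual graph. The determinant of a subgraph means that of its negated intersection matrix.

\begin{thm}\label{obstruction}
Suppose $\kappa_i<r_i$. There is no special representation attached to $E_i$ if either
\begin{itemize}
\item[(a)] $\Gamma$ has a single node $E_v$ and $(E_i^*)_v\notin\Z$, or
\item[(b)] some prime $\ell$ divides $\det\Gamma$ but none of the $\det(\Gamma\setminus\{j\})$.
\end{itemize}
\end{thm}
\begin{proof}
Suppose $\rho$ exists. It is indecomposable, since $M_i$ is.

(a) Here $h_v$ is central, so $\rho(h_v)$ has a single eigenvalue. By Theorem~\ref{eigenvalue} it is $1$, contradicting \eqref{det}.

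(b) Root $\Gamma$ at $v$, where $v$ is the node of $P$ if $P\neq0$, and $v=i$ otherwise. For $j\neq v$ let $j^-$ be its parent, and $\Gamma_j$ the subtree formed by $j$ and its descendants. Put $q_j=\det(\Gamma_j\setminus\{j\})/\det\Gamma_j$. Then $1/q_j=b_j-\sum q_k$, summed over the children $k$ of $j$. By hypothesis every $q_j$ is an $\ell$-adic unit.

The roots of unity of $\ell$-power order form a divisible group, which we write additively as $\mathbb{Q}_\ell/\Z_\ell$. So there is a retraction $\phi$ of $\C^*$ onto it. We claim that every joint eigenvalue $(\lambda^-,\lambda)$ of the commuting meridians at $E_{j^-}\cap E_j$ satisfies
\begin{equation}\label{edge}
\phi(\lambda)=q_j\,\phi(\lambda^-).
\end{equation}

Outside $P$ the connection is logarithmic; call its residues $\Psi_j$. If neither $E_j$ nor $E_{j^-}$ is in $P$, then $\cM$ is trivial near $E_j$. So \eqref{residue} and induction from the ends give $\Psi_j=q_j\Psi_{j^-}$ at $E_{j^-}\cap E_j$.

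Now take any $j\neq v$ with $E_j\not\leq P$. Choose an equation $x$ of $E_j$ along the affine line $E_j\setminus E_{j^-}$, with coordinate $y$. Discarding the term in $dx/x$ gives a connection on this line for which $\Psi_j$ is horizontal. Its residue at the point $y_k$ of a child $k$ is $q_k\Psi_j$. Subtracting $\Psi_j\sum q_k\,d\log(y-y_k)$ leaves a connection without poles, so a large circle acts by $\ex(\sum q_k\Psi_j)$.

Pushed off $E_j$ with $x$ constant, this circle represents $h_j^{b_j}h_{j^-}^{-1}$. Joint eigenvalues do not change as $x\to0$. So those of $(h_{j^-},h_j)$ are $(\ex(a/q_j),\ex(a))$ with $a$ an eigenvalue of $\Psi_j$, which gives \eqref{edge}.

The remaining $j\neq v$ lie in $P$, so have at most one child $k$. For them \eqref{edge} follows by induction from the relation $h_{j^-}h_k=h_j^{b_j}$, which holds in an abelian group. The factor $h_k$ is omitted if there is no child.

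Near $E_j$, decompose the local system according to the value of $\phi$ on the eigenvalues of $h_j$. By \eqref{edge} these decompositions agree on overlaps, so they decompose $\rho$. Hence $\phi$ is constant on the eigenvalues of $\rho(h_v)$, and by Theorem~\ref{eigenvalue} its value is $0$. On the other hand
\[
(E_i^*)_v=\frac{\det(\Gamma\setminus\{v\})}{\det\Gamma}\prod q_j,
\]
where the product is over the vertices $j\neq v$ on the path from $v$ to $i$. This has negative $\ell$-adic valuation, contradicting \eqref{det}.
\end{proof}

\begin{example}\label{twonodes}
Consider the graph with the following numbers $b_j$, where $c\geq2$:
\[
\begin{array}{ccccccc}
&&2&&2&&\\
&&|&&|&&\\
2&-&2&-&3&-&c
\end{array}
\]
Let $E_v$ be the left node and $E_i$ the right one. The graph is rational with $Z=E+E_v+E_i$. So $r_i=2$, while $\kappa_i=1$ by Corollary~\ref{ranktwo}.

For $c=3$ the determinant is $28$, and deleting a vertex gives $27,27,52,24,20$ or $12$. So Theorem~\ref{obstruction}(b) applies with $\ell=7$. On every singularity with this graph, $M_i$ comes from no representation.

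For $c=2$ it does come from one. Here $E_i^*=Z/2$, so near the point $E_v\cap E_i$ the bundle $\cL^{-1}(-E)$ is generated by a horizontal section. Use it as the off-diagonal entry of a unipotent matrix, gluing two copies of $\cO\oplus\cL$ over the two halves of the graph. This gives an extension of $\cL$ by $\cO$ which is flat on $U$. As $\cL^{-1}(-E)$ has degree $-1$ on both nodes, its class is non-zero in
\[
H^1(\cL^{-1}(-E)|_{E_v+E_i})=H^1(\cL^{-1}|_Z).
\]
So the extension is $\cM_i$. Thus the hypotheses in Theorem~\ref{obstruction} cannot simply be omitted.
\end{example}

\begin{example}\label{analytic}
Let $b_v=3$, with one branch $E_i=[2]$ and three branches $[2,3]$. Call the first curves of the latter $E_1,E_2,E_3$. The graph is rational, with
\[
Z-E=2E_v+E_i+E_1+E_2+E_3,\qquad r_i=2,\qquad (E_i^*)_v=5/7.
\]
In every computation sequence $E_i$ is raised last. So if $\kappa_i=2$, then the field $\xi$ exists on $P=Z-E$.

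Build $Y$ by plumbing. Take the total space of $\cO(-3)$, with fibre coordinate $x$ and base coordinate $y$. Attach $E_i$ along $y=\infty$ in the standard way. For $a=1,2,3$ attach a toric neighbourhood of the $a$-th branch along $y=y_a$, by identifying its toric coordinates with $x$ and
\[
z_a=(y-y_a)(1+c_ax).
\]
If all $c_a=0$ then $X$ is weighted homogeneous, and $M_i$ comes from a representation.

In general, on $2E_v$ we have $\xi=x\partial_x+x(f(y)x\partial_x+g(y)\partial_y)$. Being logarithmic means that $\deg g\leq4$ and that $\Pi=\prod(y-y_a)$ divides $g$. Since $\Omega^\vee|_{E_a}$ is trivial, $\xi(\log z_a)$ is constant on $E_a$, and this gives $g'(y_a)=-c_a$. The residue theorem for $g\,dy/\Pi^2$ now yields $\sum c_a/\Pi'(y_a)^2=0$.

So for $(c_1,c_2,c_3)=(1,0,0)$ we have $\kappa_i=1$. By Theorem~\ref{obstruction}(a), $M_i$ then comes from no representation, although the dual graph and the group $G$ are unchanged.
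\end{example}

\section{Summary of the Classification}

\begin{thm}
Let $E_i$ be an exceptional curve in the minimal resolution of a rational surface singularity $X$. Then $1\leq\kappa_i\leq r_i$. If $r_i=1$, the only special representation attached to $E_i$ is the character $h_j\mapsto\ex((E_i^*)_j)$. If $r_i\geq2$, then with notation as in Definition~\ref{data} the following hold.
\begin{itemize}
\item[(a)] If $\kappa_i=r_i$, there is a special representation attached to $E_i$ in which $h_j$ has the eigenvalues $\ex((\Theta_w)_j)$ for $w\in S_i$.
\item[(b)] If $X$ is weighted homogeneous, then $\kappa_i=r_i$. All special representations attached to $E_i$ have these eigenvalues, and they form an affine space of dimension $d_i$. For a quotient singularity the eigenvalues give the whole character.
\item[(c)] If $\kappa_i<r_i$, then in any special representation attached to $E_i$ the meridian of every node has the eigenvalue $1$ at least $r_i-\kappa_i$ times.
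\item[(d)] Under either hypothesis (a) or (b) of Theorem~\ref{obstruction}, the module $M_i$ comes from a representation if and only if $\kappa_i=r_i$.
\end{itemize}
\end{thm}

\begin{thebibliography}{Wun88}

\bibitem[Art66]{Art}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[Ati57]{Ati}
M.~F.~Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[GI08]{GI08}
T.~S.~Gustavsen and R.~Ile, \emph{Reflexive modules on normal surface singularities and representations of the local fundamental group}, J. Pure Appl. Algebra \textbf{212} (2008), 851--862.

\bibitem[GI10]{GI10}
T.~S.~Gustavsen and R.~Ile, \emph{Representation theory for log-canonical surface singularities}, Ann. Inst. Fourier \textbf{60} (2010), 389--416.

\bibitem[IW10]{IW10}
O.~Iyama and M.~Wemyss, \emph{The classification of special Cohen-Macaulay modules}, Math. Z. \textbf{265} (2010), 41--83; arXiv:0809.1958.

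\bibitem[IW19]{IW19}
O.~Iyama and M.~Wemyss, \emph{Weighted projective lines and rational surface singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), Art.~13.

\bibitem[Lau72]{Lau}
H.~Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94} (1972), 597--608.

\bibitem[Lip69]{Lip}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[McK80]{McK}
J.~McKay, \emph{Graphs, singularities, and finite groups}, Proc. Sympos. Pure Math. \textbf{37} (1980), 183--186.

\bibitem[NR23]{NR}
A.~N\'emethi and A.~Romano-Vel\'azquez, \emph{The classification of reflexive modules of rank one over rational and minimally elliptic singularities}, arXiv:2302.08768.

\bibitem[NdC09]{NdC}
A.~Nolla de Celis, \emph{$G$-graphs and special representations for binary dihedral groups in $GL(2,\C)$}, arXiv:0905.1190.

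\bibitem[Pin77]{Pin}
H.~Pinkham, \emph{Normal surface singularities with $\C^*$ action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem[Ros03]{Ros}
W.~Rossmann, \emph{McKay's correspondence and characters of finite subgroups of $SU(2)$}, arXiv:math/0307121.

\bibitem[VdB04]{VdB}
M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[Wah85]{Wah}
J.~Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

\bibitem[Wun87]{Wun87}
J.~Wunram, \emph{Reflexive modules on cyclic quotient surface singularities}, Lecture Notes in Math. \textbf{1273}, Springer (1987), 221--231.

\bibitem[Wun88]{Wun88}
J.~Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. \textbf{279} (1988), 583--598.

\end{thebibliography}
\end{document}
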